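\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}

\title{A proof of Harris's conjecture on polarization constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Harris from the 1970s states that the norm of a symmetric $m$-linear form on a complex $L_p$ space is at most $(m^m/m!)^{|p-2|/p}$ times the norm of the associated polynomial. Harris proved this when $m$ is a power of $2$.

We prove the conjecture for all $m$ and $p$. The proof applies to every complex interpolation space between a Hilbert space and a Banach space, and in particular to the Schatten classes.

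We also find the best constant in Bernstein's inequality for $m$-homogeneous polynomials on complex $L_p$, for all $m\ge2$ and $1\le p\le m$. It equals $\max\{m,\,(m^m/(m-1)^{m-1})^{1/p}\}$.
\end{abstract}

\section{Introduction}

Let $X$ be a complex Banach space. A continuous $m$-homogeneous polynomial $P:X\to\C$ has the form $P(x)=L(x,\dots,x)$ for a unique continuous symmetric $m$-linear form $L$. Put
\[
\|P\|=\sup_{\|x\|\le1}|P(x)|,\qquad \|L\|=\sup_{\|x_1\|,\dots,\|x_m\|\le1}|L(x_1,\dots,x_m)|.
\]
The \emph{polarization constant} $K(m,X)$ is the least $K$ such that $\|L\|\le K\|P\|$ for all $P$.

The comparison of these two norms goes back to Problem 73 of the Scottish Book, posed by Mazur and Orlicz (see \cite{HarrisSB} and \cite[Chapter 1]{Dineen}). There are two classical answers. Every space satisfies $K(m,X)\le m^m/m!$, with equality for $\ell_1$. Hilbert spaces satisfy $K(m,X)=1$, by a theorem of Banach \cite{Banach}. Harris \cite{Harris} conjectured that the geometric interpolation of these two values bounds the constants of $L_p$.

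\begin{conjecture}[Harris]\label{cnj}
For every complex space $L_p=L_p(\mu)$, $1\le p\le\infty$, and every $m\ge1$,
\begin{equation}\label{eq:harris}
K(m,L_p)\le\left(\frac{m^m}{m!}\right)^{|1-2/p|}.
\end{equation}
\end{conjecture}

The inequality has the shape of the Riesz--Thorin theorem, but does not follow from it. The polynomial is assumed bounded only on $L_p$, and nothing is assumed about it on $L_1$, $L_2$ or $L_\infty$.

The following cases are known. We write $m'=m/(m-1)$ and $p'=p/(p-1)$.
\begin{enumerate}
\item For $p=1,2,\infty$ the conjecture reduces to the classical results above.
\item Harris \cite{Harris} proved (\ref{eq:harris}) when $m$ is a power of $2$.
\item Sarantopoulos \cite{Sar} proved that $K(m,L_p)\le m^{m/p}/m!$ for $1\le p\le m'$, with equality in infinite dimensions, and that $K(m,L_p)\le m^{m/p'}/m!$ for $p\ge m$. Since $(m!)^2\ge m^m$, this gives (\ref{eq:harris}) in these two ranges. It also refutes a second suggestion of Harris, that the constant in (\ref{eq:harris}) is optimal.
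\item For $m'\le p\le m$ one has $K(m,L_p)\le m^{m-1}/m!$; see \cite{CS}. A fixed $p\in(1,\infty)$ lies in this range for all large $m$. The bound then grows like $e^{m+o(m)}$, while the conjectured one grows like $e^{|1-2/p|m+o(m)}$.
\end{enumerate}
For further work on polarization constants see \cite{CS,DGR} and their references.

We prove the conjecture in a more general form. Below, $[H,Y]_\theta$ is the complex interpolation space of a compatible couple of Banach spaces.

\begin{theorem}\label{thm:main}
Let $X=[H,Y]_\theta$, where $H$ is a Hilbert space, $Y$ is a Banach space and $0<\theta<1$. Then for every $m\ge1$,
\[
K(m,X)\le\left(\frac{m^m}{m!}\right)^{\theta},
\]
and the inequality is strict for $m\ge3$. In particular, Conjecture~\ref{cnj} is true, and (\ref{eq:harris}) also holds with the Schatten class $S_p$ in place of $L_p$.
\end{theorem}

\subsection{Bernstein's inequality in $L_p$}

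Let $w(m,X)$ be the least $w$ such that
\[
|L(x,\dots,x,y)|\le w\,\|P\|\,\|x\|^{m-1}\|y\|
\]
for all $P,x,y$. The derivative of $P$ is $DP(x)y=mL(x,\dots,x,y)$. So $m\cdot w(m,X)$ is the best constant $C$ in the Bernstein inequality $\sup_{\|x\|\le1}\|DP(x)\|\le C\|P\|$. For $m\ge2$ put
\[
e_m=\left(\frac m{m-1}\right)^{m-1},\qquad \omega(m,p)=\frac{(m\,e_m)^{1/p}}{m},\qquad p_0(m)=1+\frac{\log e_m}{\log m}.
\]
We have $2\le e_m\le m$, so $1<p_0(m)\le2$. Also, $\omega(m,p)\ge1$ if and only if $p\le p_0(m)$.

It is known that $w(m,L_p)=\omega(m,p)$ for $p\le m'$. For $m'\le p\le m$, Chatzakou and Sarantopoulos \cite{CS} give the upper bound $\omega(m,m')$, which tends to $e$ as $m\to\infty$. We determine the constant in this whole range.

\begin{theorem}\label{thm:bern}
Let $m\ge2$ and $1\le p\le m$, and let $L_p$ be complex, of dimension at least $2$. Then
\[
w(m,L_p)=\max\{1,\omega(m,p)\}.
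\]
In particular, for $p_0(m)\le p\le m$ Bernstein's inequality holds on $L_p$ with the Hilbert space constant $m$.
\end{theorem}

\begin{corollary}\label{cor}
Let $L_p$ be complex and infinite-dimensional.
\begin{enumerate}
\item If $m\ge2$ and $1\le p\le p_0(m)$, then $K(m,L_p)=m^{m/p}/m!$.
\item If $1<p\le2$, then $\sup_mK(m,L_p)=\max_{k\ge1}k^{k/p}/k!$.
\item If $2<p<\infty$ and $k=\lceil p\rceil-1$, then $K(m,L_p)\le K(k,L_p)$ for all $m\ge k$.
\end{enumerate}
\end{corollary}

The first claim extends the exact formula of \cite{Sar} from $p\le1+1/(m-1)$ to $p\le p_0(m)\approx1+1/\log m$. For the polynomial $z_1\cdots z_m$, it says that a matrix with unit rows in $\ell_p$ has permanent at most $1$. That special case, with the same threshold $p_0(m)$, is due to Samorodnitsky \cite{Sam}, and Bristiel and Caputo \cite{BC} later found the optimal bound on the permanent for all $p$. We do not determine $K(m,L_p)$ in general for $p>p_0(m)$, or $w(m,L_p)$ for $p>m$.

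We close the introduction with a few words on the proofs. We lower the degree one step at a time, as is done in \cite{CS}. A single step amounts to estimating a first Taylor coefficient. The earlier arguments use the Cauchy estimate for this. We divide by an outer function and use the Schwarz--Pick lemma, which loses nothing in Hilbert space. On a suitable range the resulting bound is convex, and so it can be interpolated.

Theorem~\ref{thm:bern} needs more. For $p\le2$ we prove an analogue of Hanner's inequality \cite{Hanner} for analytic discs. The discs we use have the form of the complex geodesics of $\ell_p$ balls \cite{JPZ}. For $p>2$ we show, from the second order optimality condition, that an extremal pair $x,y$ is collinear. For Hilbert spaces and $m\ge3$, collinearity was proved by Carando and Rodr\'{\i}guez \cite{CR}.

\section{A recursive bound on $K(m,X)$}

Throughout, $\D$ is the open unit disc and $L(x^{m-1},y)$ stands for $L(x,\dots,x,y)$.

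\begin{lemma}\label{lem:rec}
$K(m,X)\le\prod_{k=2}^m w(k,X)$.
\end{lemma}

\begin{proof}
Let $\|y\|\le1$. The polynomial $x\mapsto L(x^{m-1},y)$ has degree $m-1$ and norm at most $w(m,X)\|P\|$. Its symmetric form is $L(\cdot,\dots,\cdot,y)$. Hence $K(m,X)\le w(m,X)K(m-1,X)$, and $K(1,X)=1$.
\end{proof}

The main work of this section is the following bound on one step of the recursion.

\begin{theorem}\label{thm:step}
Let $X=[H,Y]_\theta$ be as in Theorem~\ref{thm:main}, and let $m\ge2$. Then $w(m,X)\le e_m^\theta$, with strict inequality for $m\ge3$.
\end{theorem}

We need two standard tools. The first is a form of the Schwarz--Pick lemma. Let
\[
\Phi(s)=\max_{0\le v\le1}\,(1-v^2+sv)=\begin{cases}1+s^2/4,&0\le s\le2,\\ s,&s\ge2.\end{cases}
\]

\begin{lemma}\label{lem:schwarz}
If $h$ is holomorphic in $\D$ and $|h|\le1$, then $|h'(0)+\sigma h(0)|\le\Phi(|\sigma|)$ for every $\sigma\in\C$.
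\end{lemma}

\begin{proof}
This is immediate from $|h'(0)|\le1-|h(0)|^2$.
\end{proof}

The second tool is Calder\'on's inequality. Let $\mathcal F$ be the space of bounded continuous functions $f$ from the strip $0\le\Re z\le1$ to $H+Y$ which are holomorphic inside, and for which $\tau\mapsto f(i\tau)$ and $\tau\mapsto f(1+i\tau)$ are continuous into $H$ and $Y$ respectively and vanish at infinity. The norm of $f$ is the larger of the two boundary suprema, and $\|x\|_X=\inf\{\|f\|_{\mathcal F}:f(\theta)=x\}$. By \cite[Lemma 4.3.2]{BL}, there are probability measures $\mu_0,\mu_1$ on $\R$, depending only on $\theta$, such that for all $f\in\mathcal F$
\begin{equation}\label{eq:calderon}
\log\|f(\theta)\|_X\le(1-\theta)\int\log\|f(i\tau)\|_H\,d\mu_0(\tau)+\theta\int\log\|f(1+i\tau)\|_Y\,d\mu_1(\tau).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $\|P\|=1$ and $\|x\|,\|y\|<1$. Choose $f,g\in\mathcal F$ of norm less than $1$ with $f(\theta)=x$ and $g(\theta)=y$. Set
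\[
\eta=1-\theta,\qquad t_0=\frac2m,\qquad t_1=\frac1{m-1},\qquad t=t_0^{\eta}\,t_1^{\theta}.
\]
For $|\zeta|=1$ the function $f_\zeta(z)=f(z)+\zeta\,t_0^{1-z}t_1^{z}\,g(z)$ belongs to $\mathcal F$, and $f_\zeta(\theta)=x+\zeta ty$.

On the line $\Re z=1$ the triangle inequality gives $\|f_\zeta(1+i\tau)\|_Y\le1+t_1$. On the line $\Re z=0$ we have
\[
\|f_\zeta(i\tau)\|_H^2\le1+t_0^2+2t_0\Re\big(\zeta c(\tau)\big),\qquad c(\tau)=(t_1/t_0)^{i\tau}\langle g(i\tau),f(i\tau)\rangle_H.
\]
Here $c$ is continuous and $\sup|c|<1$. Define $\beta(\tau)\in\D$ by
\[
\frac{\beta}{1+|\beta|^2}=\frac{t_0\,c}{1+t_0^2}.
\]
The function $v/(1+v^2)$ increases on $[0,1]$ and $t_0\le1$. So $\beta$ is well defined and continuous, and $\sup|\beta|<t_0$. Write $|\beta|=t_0b$, with $0\le b<1$. The last estimate becomes
\[
\|f_\zeta(i\tau)\|_H^2\le A\,|1+\beta\zeta|^2,\qquad A=A(\tau)=\frac{1+t_0^2}{1+t_0^2b^2}.
\]

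Consider the function
\[
O(\zeta)=(1+t_1)^{m\theta}\exp\left\{m\eta\int\Big(\tfrac12\log A+\log(1+\beta\zeta)\Big)d\mu_0\right\}.
\]
It is holomorphic and has no zeros in a neighborhood of $\overline\D$. By (\ref{eq:calderon}),
\[
|P(x+\zeta ty)|\le\|x+\zeta ty\|_X^m\le|O(\zeta)|\qquad\text{for }|\zeta|=1.
\]
Hence $h(\zeta)=P(x+\zeta ty)/O(\zeta)$ is bounded by $1$ in $\D$. The derivative of $P(x+\zeta ty)$ at $0$ equals $mtL(x^{m-1},y)$. It also equals $O(0)\,(h'(0)+\sigma h(0))$, where
\[
\sigma=\frac{O'(0)}{O(0)}=m\eta\int\beta\,d\mu_0,\qquad|\sigma|\le2\eta\int b\,d\mu_0\le2.
\]

The choice $t_0=2/m$ has thus kept $|\sigma|$ in the range where $\log\Phi$ is convex. Indeed, $\ell(v)=\log\Phi(2v)=\log(1+v^2)$ is increasing and strictly convex on $[0,1]$. Lemma~\ref{lem:schwarz} and Jensen's inequality give
\begin{equation}\label{eq:psi}
\log\big(mt\,|L(x^{m-1},y)|\big)\le m\theta\log(1+t_1)+\int\psi(b)\,d\mu_0,
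\end{equation}
where
\[
\psi(b)=\frac{\eta}{t_0}\log\frac{1+t_0^2}{1+t_0^2b^2}+\ell(\eta b).
\]

We claim that $\psi\le\eta\log2$ on $[0,1]$. Since $\ell$ is convex and $\ell(0)=0$,
\begin{equation}\label{eq:bracket}
\psi(b)\le\eta\left[\frac1{t_0}\log\frac{1+t_0^2}{1+t_0^2b^2}+\log(1+b^2)\right].
\end{equation}
The derivative of the bracket with respect to $b^2$ is
\[
\frac{(1-t_0)(1-t_0b^2)}{(1+b^2)(1+t_0^2b^2)}\ge0,
\]
and its value at $b=1$ is $\log2$. This proves the claim.

Finally, $1+t_1=m/(m-1)$ and $mt=2^\eta\,(m/(m-1))^\theta$. So (\ref{eq:psi}) yields
\[
|L(x^{m-1},y)|\le\left(\frac m{m-1}\right)^{(m-1)\theta}=e_m^\theta.
\]

If $m\ge3$, then $t_0<1$, and the bracket is less than $\log2$ for $b<1$. At $b=1$ inequality (\ref{eq:bracket}) is strict. Therefore $\max_{[0,1]}\psi<\eta\log2$. As $\psi$ depends only on $m$ and $\theta$, we get $w(m,X)<e_m^\theta$.
\end{proof}

\section{Proofs of the main results}

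\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\prod_{k=2}^me_k=m^{m-1}/(m-1)!=m^m/m!$. So the bound on $K(m,X)$, and its strictness for $m\ge3$, follow from Lemma~\ref{lem:rec} and Theorem~\ref{thm:step}.

For $1<p<2$ we have $L_p=[L_2,L_1]_\theta$, and for $2<p<\infty$ we have $L_p=[L_2,L_\infty]_\theta$. In both cases $\theta=|1-2/p|$ and the norms are equal \cite[Theorem 5.1.1]{BL}. The same identities hold for the Schatten classes \cite{PX}. The cases $p=1,2,\infty$ are the classical results quoted in the introduction.
\end{proof}

We turn to Theorem~\ref{thm:bern}. For $p\le2$ it rests on the following result, which replaces a pair of vectors by a pair of scalars without increasing the sum of the $p$-th powers of the norms.

\begin{theorem}\label{thm:disc}
Let $1\le p\le2$, and let $x,y\in\ell_p^N$ be not both zero. There exist $u>0$, $d\in\C$ and a holomorphic map $F$ from $\D$ to the closed unit ball of $\ell_p^N$ such that
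\[
(u+d\zeta)F(\zeta)=x+\zeta y+O(\zeta^2)\qquad\text{and}\qquad u^p+|d|^p\le\|x\|_p^p+\|y\|_p^p.
\]
\end{theorem}

We prove this in the Appendix. Once it is applied, what remains is a problem in one variable.

\begin{lemma}\label{lem:onevar}
Let $m\ge2$ and $1\le p\le2$. For all $\gamma\ge0$,
\[
\Psi(\gamma):=\frac{\Phi(m\gamma)}{(1+\gamma^p)^{m/p}}\le\max\left\{1,\frac1{\omega(m,p)}\right\}.
\]
\end{lemma}

\begin{proof}
For fixed $\gamma$, the value $\Psi(\gamma)$ is nondecreasing in $p$. The right hand side equals $1$ for all $p\le p_0(m)$. So we may assume $p\ge p_0(m)$.

Let $t=(m-1)^{-1/p}$. We first show that $mt\ge2$. Since $t$ is nondecreasing in $p$, it is enough to check this for $p=p_0(m)$. Put $z=1/m$ and $\mathcal H=-z\log z-(1-z)\log(1-z)$. Then $p_0(m)=m\mathcal H/\log m$, and $m\mathcal H-\log(m-1)=-m\log(1-z)$. Therefore
\[
\log(mt)=\frac{\log z\cdot\log(1-z)}{\mathcal H}=\frac1{\Lambda(z)+\Lambda(1-z)},\qquad\Lambda(z)=\frac{z-1}{\log z}=\int_0^1z^s\,ds.
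\]
The function $\Lambda$ is concave, so $\Lambda(z)+\Lambda(1-z)\le2\Lambda(1/2)=1/\log2$. (This bound on the binary entropy is known \cite{Topsoe}.) Hence $mt\ge2$.

The function $\Psi$ is continuously differentiable on $(0,\infty)$. For $\gamma\ge2/m$, its derivative has the sign of $1-(m-1)\gamma^p$. As $t\ge2/m$, we have $\Psi'(2/m)\ge0$, and the maximum of $\Psi$ on $[2/m,\infty)$ is $\Psi(t)=1/\omega(m,p)$.

For $0<\gamma\le2/m$, the derivative has the sign of
\[
\frac m2\,\gamma^{2-p}-1-\frac m2\Big(\frac m2-1\Big)\gamma^2.
\]
This is a concave function of $\gamma^2$ which is nonnegative at $\gamma=2/m$. So the set where it is nonnegative is an interval with right endpoint $2/m$. It follows that on $[0,2/m]$ we have $\Psi\le\max\{\Psi(0),\Psi(2/m)\}$. Since $\Psi(0)=1$, the lemma follows.
\end{proof}

For $p>2$ we use the next lemma instead.

\begin{lemma}\label{lem:collinear}
Let $2<p<m$, and let $L\ne0$ be a symmetric $m$-linear form on $\ell_p^N$. If $x,y$ maximize $|L(x^{m-1},y)|$ over pairs of unit vectors, then $y$ is a multiple of $x$.
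\end{lemma}

\begin{proof}
Let $q=p'$, so that $1<q<2$. We identify the dual of $\ell_p^N$ with $\ell_q^N$ by the bilinear pairing $(v,v^*)=\sum_jv_jv_j^*$. For $r>1$ let $J_rv$ be the vector with coordinates $|v_j|^{r-2}\overline{v_j}$, read as $0$ if $v_j=0$. Rotating $y$, we may assume that $c=L(x^{m-1},y)$ is positive.

We start with the first order conditions. The functional $L(x^{m-1},\cdot)$ has norm $c$ and attains it at $y$, so it equals $cJ_py$. The function $v\mapsto\Re L(v^{m-1},y)-c\|v\|_p^{m-1}$ has a maximum at $x$. Differentiating it gives $L(x^{m-2},y,\cdot)=cJ_px$. Thus the $\ell_q^N$-valued polynomial $G(\zeta)=c^{-1}L((x+\zeta y)^{m-1},\cdot)$ satisfies
\begin{equation}\label{eq:G}
G(0)=J_py,\qquad G'(0)=(m-1)J_px,\qquad\|G(\zeta)\|_q\le\|x+\zeta y\|_p^{m-1}.
\end{equation}

Next we compare the two sides of this inequality to second order. Let $M_\rho$ denote the mean over the circle $|\zeta|=\rho$. Suppose that $v(\zeta)$ is holomorphic near $0$, with $v(0)=v$, $v'(0)=v'$ and $\|v\|_r=1$. Suppose also that either $r>2$, or $v$ has no zero coordinate. Then $S(\zeta)=\|v(\zeta)\|_r^r$ is of class $C^2$ near $0$. At $\zeta=0$ we have $\partial S=\frac r2(v',J_rv)$ and $\partial\bar\partial S=\frac{r^2}4\sum_j|v_j|^{r-2}|v'_j|^2$. Hence
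\begin{equation}\label{eq:levi}
M_\rho\log\|v(\zeta)\|_r=\frac{r\rho^2}4\Big(\sum_j|v_j|^{r-2}|v_j'|^2-|(v',J_rv)|^2\Big)+o(\rho^2).
\end{equation}
Let $T$ be the support of $y$, and let $G_T$ be the restriction of $G$ to the coordinates in $T$. Formula (\ref{eq:levi}) applies to $x+\zeta y$ with $r=p$, and to $G_T$ with $r=q$.

The support of $x$ is contained in $T$. Otherwise some coordinate of $G$ outside $T$ has a simple zero at $0$. Then for some $\delta>0$ and all small $\rho$,
\[
M_\rho\log\|G\|_q\ge M_\rho\log\|G_T\|_q+\delta\rho^q=\delta\rho^q+O(\rho^2).
\]
But by (\ref{eq:G}) and (\ref{eq:levi}) the left hand side is at most $O(\rho^2)$, and $q<2$.

Let $\alpha=(y,J_px)$. Note that $J_qJ_py=y$, that $(p-1)(q-2)=2-p$, and that $p/q=p-1$. Comparing the coefficients of $\rho^2$ in (\ref{eq:G}) we obtain
\begin{equation}\label{eq:second}
(m-1)\Big(\sum_{j\in T}|y_j|^{2-p}|x_j|^{2p-2}-|\alpha|^2\Big)\le(p-1)\Big(\sum_j|x_j|^{p-2}|y_j|^2-|\alpha|^2\Big).
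\end{equation}
On the support of $x$ put $b_j=|y_j/x_j|>0$, and let $\E$ be the average with weights $|x_j|^p$. Then $\E b^p\le1$. The two sums in (\ref{eq:second}) are $\E b^{2-p}$ and $\E b^2$. By Jensen's inequality the first is at least $1$ and the second is at most $1$. So
\[
(m-1)(1-|\alpha|^2)\le(p-1)(1-|\alpha|^2).
\]
Since $m>p$ and $|\alpha|\le1$, this forces $|\alpha|=1$. By the equality case of H\"older's inequality, $y$ is a multiple of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bern}]
We begin with the lower bound. Taking $y=x$ shows that $w\ge1$. Let $v_1,v_2\in L_p$ be unit vectors with disjoint supports, and let $\varphi_i$ be a norming functional of $v_i$ carried by its support. Then $\varphi_i(v_j)=\delta_{ij}$ and $\sum_i|\varphi_i(x)|^p\le\|x\|_p^p$. The polynomial $\varphi_1^{m-1}\varphi_2$ has norm $(me_m)^{-1/p}$, and $L(v_1^{m-1},v_2)=1/m$. Hence $w\ge\omega(m,p)$.

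For the upper bound, we approximate $x$ and $y$ by simple functions and restrict $P$ to a subspace spanned by finitely many disjoint indicators. So we may assume that the space is $\ell_p^N$. Let $\|P\|=1$.

Suppose that $1\le p\le2$. Let $x,y$ be unit vectors and $t=(m-1)^{-1/p}$. Apply Theorem~\ref{thm:disc} to the pair $x,ty$. Put $h=P\circ F$ and $\gamma=|d|/u$. Then $|h|\le1$, and
\[
(u+d\zeta)^mh(\zeta)=P(x+\zeta ty)+O(\zeta^2),\qquad u^p(1+\gamma^p)\le1+t^p.
\]
Differentiating at $0$ and using Lemma~\ref{lem:schwarz},
\[
mt\,|L(x^{m-1},y)|=u^m\Big|h'(0)+\frac{md}u\,h(0)\Big|\le u^m\Phi(m\gamma)\le(1+t^p)^{m/p}\,\Psi(\gamma).
\]
Since $(1+t^p)^{m/p}=mt\,\omega(m,p)$, Lemma~\ref{lem:onevar} gives $|L(x^{m-1},y)|\le\max\{\omega(m,p),1\}$.

Suppose that $2<p<m$. The maximum of $|L(x^{m-1},y)|$ over unit vectors is attained. By Lemma~\ref{lem:collinear} it equals $|P(x)|$ for some unit vector $x$, so $w(m,\ell_p^N)=1$. The case $p=m>2$ follows by letting $p$ increase to $m$ with $N$ fixed.
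\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The sequence $p_0(k)$ is decreasing. To see this, regard $\log e_k$ as a function of $s=\log k$ for real $k>1$. It tends to $0$ as $s\to0$. Its derivative in $s$ is $k\log\frac k{k-1}-1$, which decreases in $k$ because $\log(1+\frac1{k-1})<\frac1{k-1}$ (the same computation appears in \cite[Lemma 4.1]{Sam}). So $\log e_k$ is concave in $s$, and $p_0(k)-1=(\log e_k)/s$ decreases.

Let $p\le2$, and let $j$ be the largest integer in $[2,m]$ with $p\le p_0(j)$. It exists since $p_0(2)=2$. By Lemma~\ref{lem:rec} and Theorem~\ref{thm:bern},
\[
K(m,L_p)\le\prod_{k=2}^j\omega(k,p)=\frac{j^{j/p}}{j!}.
\]
In the other direction, take disjointly supported unit vectors $v_1,\dots,v_k$, with functionals $\varphi_i$ as above. The polynomial $\varphi_1\cdots\varphi_k$ has norm $k^{-k/p}$, and $L(v_1,\dots,v_k)=1/k!$. Hence $K(k,L_p)\ge k^{k/p}/k!$ for every $k$. This proves the first two claims.

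For the third, note that $w(j,L_p)=1$ for all $j\ge p$. By the proof of Lemma~\ref{lem:rec}, $K(j,L_p)\le K(j-1,L_p)$ for these $j$.
\end{proof}

\section{Appendix: A proof of Theorem~\ref{thm:disc}}

Fix $1\le p\le2$ and let $a=p/2$, so that $1/2\le a\le1$. For $0<\gamma<1$ put
\[
C(\gamma)=\frac{1-\gamma^p-p\gamma^{p-1}(1-\gamma)}{(1-\gamma)^2}.
\]
We need two scalar inequalities.

\begin{lemma}\label{lem:quad}
Let $0<\gamma<1$. For every complex $b$ with $|b|\le1$,
\[
|b|^p\ge\gamma^p+p\gamma^{p-1}\Re(b-\gamma)+C(\gamma)\,|b-\gamma|^2.
\]
\end{lemma}

\begin{proof}
For $0\le r\le1$, Taylor's formula gives $r^p-\gamma^p-p\gamma^{p-1}(r-\gamma)=(r-\gamma)^2I(r)$, where
\[
I(r)=p(p-1)\int_0^1\big(\gamma+s(r-\gamma)\big)^{p-2}(1-s)\,ds.
\]
The function $I$ is nonincreasing and $I(1)=C(\gamma)$. This proves the lemma for $b\in[0,1]$.

It also shows that $2\gamma C(\gamma)\le2\gamma I(\gamma)=p(p-1)\gamma^{p-1}\le p\gamma^{p-1}$. For fixed $|b|$, the right hand side of the lemma is an affine function of $\Re b$ with slope $p\gamma^{p-1}-2\gamma C(\gamma)\ge0$. So it is largest when $b=|b|$.
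\end{proof}

\begin{lemma}\label{lem:series}
Let $0<\gamma<1$ and $\beta=1-a(1-\gamma)$. Then
\[
2\beta\gamma^{p-1}+\frac{C(\gamma)(1-\beta^2)}{a^2}\ge1+\gamma^p.
\]
\end{lemma}

\begin{proof}
Let $\delta=1-\gamma$ and $R=\gamma^{1-p}=(1-\delta)^{1-2a}$. Then $1-\beta^2=a\delta(2-a\delta)$ and $R\,C(\gamma)\delta^2=R-\gamma-2a\delta$. The difference of the two sides, multiplied by $a\delta R$, equals
\[
(R-\gamma-2a\delta)(2-a\delta)-a\delta\,(R+\gamma-2+2a\delta)=2\Big[R(1-a\delta)-\big(1-(1-a)\delta\big)\Big].
\]
This is nonnegative, because
\[
\log\frac{R(1-a\delta)}{1-(1-a)\delta}=\sum_{k\ge1}\frac{\delta^k}k\Big[(2a-1)-\big(a^k-(1-a)^k\big)\Big]
\]
and $a^k-(1-a)^k=(2a-1)\sum_{i=0}^{k-1}a^i(1-a)^{k-1-i}\le2a-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
We first normalize the pair $x,y$. Coordinates where both vectors vanish can be deleted. Suppose that $|y_j|>|x_j|$ for some $j$. Then
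\[
x_j+\zeta y_j=B(\zeta)\,(\overline{y_j}+\zeta\overline{x_j}),\qquad B(\zeta)=\frac{x_j+\zeta y_j}{\overline{y_j}+\zeta\overline{x_j}}.
\]
The function $B$ is holomorphic on $\overline\D$ and has modulus $1$ on the unit circle. Replacing $(x_j,y_j)$ by $(\overline{y_j},\overline{x_j})$ does not change $\|x\|_p^p+\|y\|_p^p$. A solution for the new pair gives one for the old pair, on multiplying $F_j$ by $B$. So we may assume that $x_j\ne0$ and $|y_j|\le|x_j|$ for all $j$. By homogeneity we may also assume that $\|x\|_p=1$.

Let $b_j=y_j/x_j$, and let $\E$ be the average over $j$ with weights $|x_j|^p$. Then $|b|\le1$ and $\E|b|^p=\|y\|_p^p$. Multiplying $y$ by a unimodular constant amounts to rotating $\zeta$, so we may assume that $\E b$ is real and nonnegative. If $b$ is constant, take $u=1$, $d=b$ and $F\equiv x$. From now on $b$ is not constant.

Next we construct a family of discs. For $0\le\kappa\le1/a-1$ put $\alpha_j=a(b_j+\kappa)$. Then $|\alpha_j|\le1$ and $\E\alpha\ge0$. Since $\alpha$ is not constant, $\E|1-\alpha|^2>0$, that is, $2\E\alpha<1+\E|\alpha|^2$. Hence there are unique $A>0$ and $0\le\beta<1$ with
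\begin{equation}\label{eq:Abeta}
A(1+\beta^2)=1+\E|\alpha|^2,\qquad A\beta=\E\alpha,
\end{equation}
and they depend continuously on $\kappa$. These equations say that $\E|1+\alpha\zeta|^2=A|1+\beta\zeta|^2$ for $|\zeta|=1$. Define
\[
F_j(\zeta)=A^{-1/p}\,x_j\,\frac{(1+\alpha_j\zeta)^{1/a}}{(1+\beta\zeta)^{1/a}},\qquad\gamma=\frac\beta a-\kappa.
\]
The map $F$ is holomorphic in $\D$ and continuous on $\overline\D$. Since $p/a=2$, we have $\|F(\zeta)\|_p=1$ on the unit circle, and hence $\|F\|_p\le1$ in $\D$. Moreover
\[
F_j(\zeta)=A^{-1/p}x_j\big(1+(b_j-\gamma)\zeta+O(\zeta^2)\big).
\]
So $(u+d\zeta)F(\zeta)=x+\zeta y+O(\zeta^2)$ with $u=A^{1/p}$ and $d=\gamma u$. It remains to choose $\kappa$ so that
\begin{equation}\label{eq:goal}
A(1+|\gamma|^p)\le1+\E|b|^p.
\end{equation}

Since $a(b-\gamma)=\alpha-\beta$, equations (\ref{eq:Abeta}) give, for every $\kappa$,
\begin{equation}\label{eq:moments}
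a\,\E(b-\gamma)=(A-1)\beta,\qquad a^2\,\E|b-\gamma|^2=(A-1)(1-\beta^2).
\end{equation}
In particular $A\ge1$. At $\kappa=0$ we have $\gamma\ge0$. By continuity, one of the following two cases occurs.
\begin{itemize}
\item There is a $\kappa\in[0,1/a-1]$ for which $\gamma=0$. Then $\beta=a\kappa\le1-a$, so $a^2+\beta^2\le1$. By (\ref{eq:moments}),
\[
\E|b|^p\ge\E|b|^2=(A-1)\,\frac{1-\beta^2}{a^2}\ge A-1,
\]
which is (\ref{eq:goal}).
\item For $\kappa=1/a-1$ we have $\gamma>0$. Then $\beta=1-a(1-\gamma)$, and $\gamma<1$ because $\beta<1$. Average Lemma~\ref{lem:quad}, and then use (\ref{eq:moments}) and Lemma~\ref{lem:series}. This gives
\[
\E|b|^p\ge\gamma^p+(A-1)\left[2\beta\gamma^{p-1}+\frac{C(\gamma)(1-\beta^2)}{a^2}\right]\ge\gamma^p+(A-1)(1+\gamma^p),
\]
which is again (\ref{eq:goal}).\qedhere
\end{itemize}
\end{proof}

\end{document}
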